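\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,booktabs,algorithm,algorithmic}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal Last-Iterate Rates for Monotone Games]{Regularized Multiscale Momentum Primal-Dual Algorithms with Optimal Last-Iterate Rates for Monotone Games with Coupled Linear Constraints}
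\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91A26, 90C33, 90C56}
\keywords{monotone game, coupled linear constraints, last-iterate convergence, zeroth-order algorithm, primal-dual algorithm, lower bound}

\begin{abstract}
We study how fast the actions played in a smooth monotone game can approach equilibrium when the feedback is noisy. The players may share coupled linear constraints, and strong monotonicity is not assumed. We propose a regularized multiscale momentum primal-dual (RMM-PD) algorithm for noisy gradient feedback, and a zeroth-order version (ZO-RMM-PD) for noisy payoff feedback. Neither needs the time horizon. The stationarity gap of the profile played in round $t$ is proved to be $\tO(t^{-1/3})$ and $\tO(t^{-1/5})$, respectively. These rates hold in root mean square under bounded variance, and with high probability for all $t$ at once under sub-Gaussian noise. Both exponents are optimal for sample paths: for any larger exponent there is a dimension in which every learning rule almost surely fails to attain it on some fixed game with Gaussian noise. For gradient feedback, $1/3$ is also the best dimension-free exponent in root mean square, where the best earlier exponent known to us is $1/5$.
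\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
We consider a game with coupled linear constraints, in which each player $i\in\{1,\dots,N\}$ faces the problem
\begin{equation}\label{G}
\min_{x_i\in\X_i} f_i(x_i,x_{-i})\qquad\text{s.t.}\quad Ax:=\sum_{j=1}^N A_jx_j\unlhd c. \tag{G}
\end{equation}
Here $\X_i\subseteq\R^{d_i}$ is nonempty, convex and compact, $A_j\in\R^{m\times d_j}$, $c\in\R^m$, and $\unlhd$ is either $\le$ or $=$. Let $\X=\prod_i\X_i$, $d=\sum_id_i$ and $F(x)=(\nabla_{x_i}f_i(x))_{i=1}^N$. The game is \emph{monotone} if $\langle F(x)-F(x'),x-x'\rangle\ge0$ on $\X$. The usual measure of error is
\[
\Gap(x):=\max\{\langle F(x),x-x'\rangle : x'\in\X,\ Ax'\unlhd c\}.
\]
A feasible point with $\Gap(x)=0$ is a variational generalized Nash equilibrium. If $A=0$ and $c=0$, then \eqref{G} is an ordinary Nash game. This case already covers convex minimization and convex-concave minimax problems. Other examples come from Cournot competition, routing and resource allocation \cite{FP,Rosen}.

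The players do not know their costs and learn by repeated play. In round $t$ they choose $x^t\in\X$, and player $i$ observes either a noisy gradient,
\begin{equation}\label{FG}
\nabla_{x_i}f_i(x^t)+\xi_i^t, \tag{F-G}
\end{equation}
or only a noisy payoff,
\begin{equation}\label{FP}
f_i(x^t)+\xi_i^t. \tag{F-P}
\end{equation}
If there are coupled constraints, a coordinator posts a price $\lambda^t$ and observes $c-Ax^t+\xi_0^t$. By a \emph{last-iterate rate} we mean a bound on the error of $x^t$ itself that is valid in every round. Thus every point at which the players collect information must already be nearly an equilibrium.

With exact gradients the answer is known. Cai et al.\ \cite{COZ} proved the rate $\mathcal O(t^{-1/2})$ for the extragradient and optimistic gradient methods. Cai and Zheng \cite{CZ} obtained the optimal rate $\mathcal O(t^{-1})$ by adding the anchor of Halpern \cite{Halpern}, and left noisy gradient and payoff feedback for future work.

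Under \eqref{FG}, Koshal et al.\ \cite{KNS} proved almost sure convergence with a vanishing Tikhonov regularization. Abe et al.\ proposed two algorithms with moving anchors, whose expected gaps after $T$ rounds are $\tO(T^{-1/10})$ \cite{Abe1} and $\tO(T^{-1/7})$ \cite{Abe2}. Ito et al.\ \cite{Ito} report the rate $\mathcal O(t^{-1/5})$ in root mean square, valid in every round. Chandak et al.\ \cite{CTB} analyze the narrower class of cocoercive games. If only a final output is judged, then Chen and Luo \cite{CL} attain $\tO(T^{-1/2})$ for unconstrained convex-concave problems. Their method builds on the recursive regularization of Allen-Zhu \cite{AZ}, and its guarantee does not cover the other points that it queries.

Under payoff feedback, most rates require strong monotonicity \cite{Ba,BLM} or linear payoffs. For matrix games, Cai et al.\ \cite{CLWZ} proved the rate $\tO(t^{-1/8})$ with high probability for all $t$. Fiegel et al.\ \cite{Fiegel2} improved it to $\tO(t^{-1/4})$, matching their lower bound for uncoupled players \cite{Fiegel1}. Maiti et al.\ \cite{Maiti} obtained the same exponent for bilinear games on convex sets. For merely monotone games, Tatarenko and Kamgarpour \cite{TK1} proved asymptotic convergence, and Dong et al.\ \cite{DWY} report an $\mathcal O(T^{-1/4})$ rate under a criterion different from ours. With coupled linear constraints, rates are available for strongly monotone games \cite{TK2}.

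As far as we know, the optimal last-iterate rate in monotone games has remained open under both kinds of feedback, even without coupled constraints.

We propose a regularized multiscale momentum primal-dual (RMM-PD) algorithm for \eqref{FG} and its zeroth-order version ZO-RMM-PD for \eqref{FP}. Their last-iterate rates are $\tO(t^{-1/3})$ and $\tO(t^{-1/5})$ (Theorems \ref{thm:grad} and \ref{thm:zo}). We then prove that no learning rule has a larger almost sure exponent in all dimensions, even if its constants may depend on the game and on the sample path (Theorem \ref{thm:as}). Under \eqref{FG}, no rule has a dimension-free rate $o(t^{-1/3})$ in root mean square either (Theorem \ref{thm:ms}). The lower bounds allow centralized and randomized rules. Table \ref{tab1} summarizes the comparison.

Our starting point is the method of Zhang, Xu and Dai \cite{ZXD} for nonconvex minimax problems. They move the coupled constraints into a Lagrangian with an unbounded multiplier set and add a vanishing quadratic regularizer. They then take projected primal-dual steps with momentum, using gradient estimates built from function values at a shrinking radius. We carry this scheme and its stationarity gap over to general-sum games. However, the potential function in \cite{ZXD} certifies one good iterate, while we must control all of them. We therefore replace their momentum by an average of past iterates over all dyadic time scales. The resulting recursion is of Mann's type \cite{Mann}, and its geometric family of anchors is related to \cite{AZ,CL}. The new estimate is Lemma \ref{lem:inc}. It implies that arbitrary errors of size $\mathcal O(1/k)$ in iteration $k$ leave \emph{every} queried point with a stationarity gap of $\tO(1/k)$.

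\begin{table}[ht]
\centering
\caption{Last-iterate rates under noisy or payoff feedback. Rates refer to the gap, not to its square. RMS means root mean square, and HP means with high probability.}\label{tab1}
\small
\begin{tabular}{llllll}
\toprule
Algorithm & Coupled constraints & Feedback & Games & Guarantee & Rate\\
\midrule
APMD \cite{Abe1} & No & Gradient & Monotone & Mean & $\tO(T^{-1/10})$\\
GABP \cite{Abe2} & No & Gradient & Monotone & Mean & $\tO(T^{-1/7})$\\
Ito et al.\ \cite{Ito} & No & Gradient & Monotone & RMS & $\mathcal O(t^{-1/5})$\\
\textbf{RMM-PD} & Yes & Gradient & Monotone & RMS, HP & $\tO(t^{-1/3})$\\
\midrule
Cai et al.\ \cite{CLWZ} & No & Payoff & Matrix & HP & $\tO(t^{-1/8})$\\
Fiegel et al.\ \cite{Fiegel2} & No & Payoff & Matrix & HP & $\tO(t^{-1/4})$\\
Maiti et al.\ \cite{Maiti} & No & Payoff & Bilinear & HP & $\tO(t^{-1/4})$\\
\textbf{ZO-RMM-PD} & Yes & Payoff & Monotone & RMS, HP & $\tO(t^{-1/5})$\\
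\bottomrule
\end{tabular}
\end{table}

\textbf{Notations.} The Euclidean norm is $\|\cdot\|$, its closed unit ball is $\BB$, and $[x]_j$ is the $j$th coordinate of $x$. The projection onto a closed convex set $C$ is $\Proj_C$, and $D$ is the diameter of $\X$. For a random vector $\zeta$ we put $|\zeta|_p=(\E\|\zeta\|^p)^{1/p}$. Superscripts count rounds of play, and the subscript $k$ counts iterations. We write $\ell_k=\log_2(2k)$. The symbol $\tO$ hides logarithmic factors and problem constants that are not displayed.

Section \ref{sec2} treats gradient feedback: it states the algorithm, proves its rate and gives the mean square lower bound. Section \ref{sec3} treats payoff feedback and proves the almost sure lower bounds for both models. Section \ref{sec4} concludes.

\section{Monotone Games with Coupled Linear Constraints under Noisy Gradient Feedback}\label{sec2}
We first dualize the coupled constraints. The following assumption is used for both algorithms.

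\begin{assumption}\label{ass:game}
Each $f_i$ is continuous on $\X$ and continuously differentiable in $x_i$. The operator $F$ is monotone and $l$-Lipschitz on $\X$. Some point in the relative interior of $\X$ satisfies $Ax\unlhd c$.
\end{assumption}

Let $\Lambda=\R^m_+$ for inequalities and $\Lambda=\R^m$ for equalities. The Lagrangians $f_i(x)+\lambda^\top(Ax-c)$ give the operator
\[
G(z)=\big(F(x)+A^\top\lambda,\ c-Ax\big),\qquad z=(x,\lambda)\in\Z:=\X\times\Lambda .
\]
Its linear coupling is skew-symmetric, so $G$ is monotone. It is $L$-Lipschitz for any positive $L\ge l+\|A\|$.

By continuity and compactness there is a feasible $x^*$ with $\Gap(x^*)=0$ \cite[Corollary 2.2.5]{FP}. This point minimizes $\langle F(x^*),\cdot\rangle$ over the feasible set. The relative interior condition gives a Lagrange multiplier $\lambda^*$ for that problem \cite[Theorem 28.2]{Rock}. Hence $z^*=(x^*,\lambda^*)$ satisfies
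\begin{equation}\label{eq:vi}
\langle G(z^*),z-z^*\rangle\ge0\qquad\forall z\in\Z .
\end{equation}

\subsection{A Regularized Multiscale Momentum Primal-Dual Algorithm}
Fix $\gamma=1/(2L)$ and $z_0\in\Z$, and set $z_k=z_0$ for $k<0$. In iteration $k\ge1$ we average the past over all dyadic windows:
\begin{equation}\label{eq:y}
\bar z_{k,j}=2^{-j}\sum_{h=1}^{2^j}z_{k-h},\qquad y_k=\sum_{j=0}^\infty2^{-j-1}\bar z_{k,j}.
\end{equation}
Collecting the coefficients gives the finite form
\begin{equation}\label{eq:yfinite}
y_k=\rho_kz_0+\sum_{h=1}^{k-1}\omega_hz_{k-h},\qquad \omega_h=\tfrac23\,4^{-\lceil\log_2h\rceil},\qquad \rho_k=\sum_{h\ge k}\omega_h=1-\sum_{h<k}\omega_h .
\end{equation}
Since $h\le2^{\lceil\log_2h\rceil}<2h$ and $1/k\le\sum_{h\ge k}h^{-2}\le2/k$, we have
\begin{equation}\label{eq:weights}
\frac1{6h^2}\le\omega_h\le\frac2{3h^2},\qquad \frac1{6k}\le\rho_k\le\frac4{3k}.
\end{equation}
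The next iterate $z_k$ approximately solves the variational inequality on $\Z$ for the regularized operator
\[
G(z)+\frac{z-y_k}{\gamma}=G(z)+\frac{\rho_k}{\gamma}(z-z_0)+\frac1\gamma\sum_{h=1}^{k-1}\omega_h(z-z_{k-h}).
\]
The middle term is a vanishing regularizer, and it will keep the multipliers bounded. The last term is the multiscale momentum. Algorithm \ref{alg1} solves this subproblem by projected steps.

\begin{algorithm}[ht]
\caption{A regularized multiscale momentum primal-dual algorithm (RMM-PD)}\label{alg1}
\begin{algorithmic}
\STATE \textbf{Step 1}: Input $z_0$, $\gamma=1/(2L)$ and batch sizes $\{n_k\}$. Set $k=1$.
\STATE \textbf{Step 2}: Compute $y_k$ by \eqref{eq:yfinite}. Set $w_{k,0}=z_{k-1}$ and $S_k=\lceil\log_2(24k)\rceil$.
\STATE \textbf{Step 3}: For $s=0,\dots,S_k-1$:
\STATE \quad\textbf{(a)} Play $z^t=(x^t,\lambda^t)=w_{k,s}$ in each of the next $n_k$ rounds.
\STATE \quad\textbf{(b)} Let $g_{k,s}$ be the average of $G(z^t)+\xi^t$ over these rounds.
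\STATE \quad\textbf{(c)} Set $w_{k,s+1}=\Proj_{\Z}(y_k-\gamma g_{k,s})$.
\STATE \textbf{Step 4}: Set $z_k=w_{k,S_k}$, increase $k$ by one and return to Step 2.
\end{algorithmic}
\end{algorithm}

Here $\xi^t=(\xi_1^t,\dots,\xi_N^t,\xi_0^t)$. Every step splits across the players and the coordinator. Besides the common parameters and round counter, player $i$ needs only $\X_i$, $A_i$, its own feedback and the posted price.

\begin{definition}
The \emph{stationarity gap} at $z\in\Z$ is $r(z)=\gamma^{-1}\|z-\Proj_\Z(z-\gamma G(z))\|$.
\end{definition}

The next lemma shows that $r$ controls the constraint violation, as in \cite{ZXD}, and also $\Gap$.

\begin{lemma}\label{lem:r}
The function $r$ is $5L$-Lipschitz on $\Z$. At $z=(x,\lambda)\in\Z$, the violation $\|[Ax-c]_+\|$ (or $\|Ax-c\|$ for equalities) is at most $r(z)$, and
\begin{equation}\label{eq:gapr}
\Gap(x)\le\big(D+\|\lambda\|+\gamma\|G(z)\|\big)\,r(z).
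\end{equation}
\end{lemma}

\begin{proof}
Projections are nonexpansive, so $r$ has Lipschitz constant $(2+\gamma L)/\gamma=5L$. Let $z^+=(x^+,\lambda^+)=\Proj_\Z(z-\gamma G(z))$. If constraint $j$ is violated, then $[\lambda^+-\lambda]_j=\gamma[Ax-c]_j$. This bounds the violation.

For $w\in\Z$, the projection inequality gives
\[
\gamma\langle G(z),z^+-w\rangle\le\langle z-z^+,z^+-w\rangle\le\langle z-z^+,z-w\rangle .
\]
Hence $\langle G(z),z-w\rangle\le(\|z-w\|+\gamma\|G(z)\|)r(z)$. Take $w=(x',0)$ with $x'$ feasible. The left side becomes $\langle F(x),x-x'\rangle+\lambda^\top(c-Ax')\ge\langle F(x),x-x'\rangle$, which proves \eqref{eq:gapr}.
\end{proof}

\subsection{Complexity Analysis: Upper Bound}
For $y\in\Z$, the map $w\mapsto\Proj_\Z(y-\gamma G(w))$ is a contraction on $\Z$ with factor $1/2$. Denote its fixed point by $J(y)$. By \eqref{eq:vi}, $J(z^*)=z^*$. Adding the projection inequalities for $w=J(y)$ and $w'=J(y')$ gives
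\[
\|w-w'\|^2+\gamma\langle G(w)-G(w'),w-w'\rangle\le\langle y-y',w-w'\rangle ,
\]
so $J$ is nonexpansive.

In the next three lemmas we suppose that Assumption \ref{ass:game} holds and that, for some $p\ge2$ and $\Delta\ge0$,
\begin{equation}\label{eq:err}
|g_{k,s}-G(w_{k,s})|_p\le\Delta/k\qquad\text{for all }k\ge1,\ 0\le s<S_k .
\end{equation}
No unbiasedness or independence is required. Put $R_0=\|z_0-z^*\|$ and $R=2R_0+24\gamma\Delta$. We first bound the iterates, although $\Lambda$ is unbounded.

\begin{lemma}\label{lem:bdd}
For all $k\ge1$ and $0\le s\le S_k$,
\begin{gather}
|w_{k,s}-J(y_k)|_p\le2^{-s}|z_{k-1}-J(y_k)|_p+\frac{2\gamma\Delta}{k},\label{eq:inner}\\
|z_k-z^*|_p\le R,\qquad |z_k-J(y_k)|_p\le\frac R{6k},\qquad |w_{k,s}-z^*|_p\le4R.\label{eq:bdd}
\end{gather}
\end{lemma}

\begin{proof}
By the definition of $J$ and Step 3(c),
\[
\|w_{k,s+1}-J(y_k)\|\le\tfrac12\|w_{k,s}-J(y_k)\|+\gamma\|g_{k,s}-G(w_{k,s})\| .
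\]
Together with \eqref{eq:err}, this gives \eqref{eq:inner}.

We prove \eqref{eq:bdd} by induction. Suppose that $|z_j-z^*|_p\le R$ for all $j<k$. By \eqref{eq:yfinite} and \eqref{eq:weights},
\begin{equation}\label{eq:pull}
|J(y_k)-z^*|_p\le|y_k-z^*|_p\le\rho_kR_0+(1-\rho_k)R\le R-\frac{R-R_0}{6k}.
\end{equation}
In particular $|z_{k-1}-J(y_k)|_p\le2R$. Since $2^{-S_k}\le1/(24k)$, inequality \eqref{eq:inner} yields
\[
|z_k-J(y_k)|_p\le\frac{R+24\gamma\Delta}{12k}=\frac{R-R_0}{6k}.
\]
This is the second bound, and adding \eqref{eq:pull} gives the first. Finally, \eqref{eq:inner} and \eqref{eq:pull} give $|w_{k,s}-z^*|_p\le2R+R/12+R\le4R$.
\end{proof}

We now prove the main estimate. It bounds the average speed of the iterates over a dyadic lag in terms of earlier speeds over the same or longer lags. For very long lags, boundedness suffices.

\begin{lemma}\label{lem:inc}
For all $K\ge1$, we have $|z_K-z_{K-1}|_p\le32R\,\ell_K^2/K$.
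\end{lemma}

\begin{proof}
Fix $K$ and write $\ell=\ell_K$ and $Q=16R\ell$. For integers $i\ge0$ and $k\ge1$, define
\[
v_i(k)=2^{-i}|z_k-z_{k-2^i}|_p,\qquad b_i=Q\big(2\ell-\min\{i,\ell\}\big).
\]
The sequence $b_i$ is nonincreasing and lies in $[Q\ell,2Q\ell]$. We show by induction on $k\in\{1,\dots,K\}$ that
\begin{equation}\label{eq:claim}
v_i(k)\le b_i/k\qquad\text{for all }i\ge0 .
\end{equation}
The lemma is the case $i=0$, $k=K$.

If $2^i\ge k/(8\ell^2)$, then \eqref{eq:bdd} gives $v_i(k)\le2R\,2^{-i}\le Q\ell/k\le b_i/k$. This covers every $i$ when $k=1$.

Now let $2^i<k/(8\ell^2)$. Then $k-2^i\ge k/2\ge1$ and $i+2\le\ell$. By \eqref{eq:bdd}, \eqref{eq:y} and the nonexpansiveness of $J$,
\begin{equation}\label{eq:rec}
v_i(k)\le\sum_{j\ge0}2^{-j-1}\cdot2^{-i}|\bar z_{k,j}-\bar z_{k-2^i,j}|_p+\frac{2^{-i}R}{2k}.
\end{equation}
For all positive integers $a$ and $b$,
\begin{equation}\label{eq:swap}
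\sum_{h=1}^{a}(z_{k-h}-z_{k-h-b})=\sum_{h=1}^{b}(z_{k-h}-z_{k-h-a}),
\end{equation}
because both sides equal $\sum_{h=1}^az_{k-h}+\sum_{h=1}^bz_{k-h}-\sum_{h=1}^{a+b}z_{k-h}$. With $a=2^j$ and $b=2^i$, the left side is $2^j(\bar z_{k,j}-\bar z_{k-2^i,j})$. We use the left side if $j\le i$ and the right side if $j>i$. Writing $\wedge$ and $\vee$ for minimum and maximum, we obtain
\[
2^{-i}|\bar z_{k,j}-\bar z_{k-2^i,j}|_p\le\max_{1\le h\le2^{i\wedge j}}v_{i\vee j}(k-h)\le\frac{b_{i\vee j}}{k-2^{i\wedge j}}\le\frac{b_{i\vee j}}k+\frac{4Q\ell\,2^{i\wedge j}}{k^2}.
\]
The second inequality is the induction hypothesis. The third uses $(1-u)^{-1}\le1+2u$ for $0\le u\le1/2$.

Since $i+1\le\ell$, we have $b_j\le b_i-Q$ for all $j>i$. Therefore
\[
\sum_{j\ge0}2^{-j-1}b_{i\vee j}\le b_i-2^{-i-1}Q,\qquad \sum_{j\ge0}2^{-j-1}2^{i\wedge j}=\frac{i+2}2\le\frac\ell2 .
\]
Substituting into \eqref{eq:rec} gives
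\[
k\,v_i(k)\le b_i-2^{-i-1}Q+\frac{2Q\ell^2}k+2^{-i-1}R .
\]
Each of the last two terms is at most $2^{-i-2}Q$, because $\ell^2/k<2^{-i}/8$ and $Q\ge2R$. This proves \eqref{eq:claim}.
\end{proof}

Next, we bound the stationarity gap at every inner point.

\begin{lemma}\label{lem:res}
For all $k\ge1$ and $0\le s\le S_k$, we have $|r(w_{k,s})|_p\le526\,(LR_0+6\Delta)\,\ell_k^3/k$.
\end{lemma}

\begin{proof}
For $h\le k/2$, Lemma \ref{lem:inc} gives $|z_k-z_{k-h}|_p\le64hR\ell_k^2/k$. For larger $h$ we use the bound $2R$. By \eqref{eq:weights} and $\sum_{h\le k}1/h\le\ell_k$,
\[
|z_k-y_k|_p\le\sum_{h\ge1}\omega_h|z_k-z_{k-h}|_p\le\frac{128R\ell_k^3}{3k}+\frac{16R}{3k}\le\frac{48R\ell_k^3}k .
\]
Hence $|y_k-J(y_k)|_p\le49R\ell_k^3/k$ by \eqref{eq:bdd}. Since $J(y_k)=\Proj_\Z(y_k-\gamma G(J(y_k)))$, we have $r(J(y_k))\le2L\|y_k-J(y_k)\|$. Moreover, Lemmas \ref{lem:bdd} and \ref{lem:inc} give
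\[
|w_{k,s}-J(y_k)|_p\le|z_{k-1}-z_k|_p+\frac R{6k}+\frac R{12k}\le\frac{33R\ell_k^2}k .
\]
As $r$ is $5L$-Lipschitz, $|r(w_{k,s})|_p\le(98+165)LR\ell_k^3/k$. It remains to note that $LR=2(LR_0+6\Delta)$.
\end{proof}

To verify \eqref{eq:err}, we make an assumption on the noise.

\begin{assumption}\label{ass:noise}
The noise $\xi^t$ has mean zero conditionally on the past and on all choices made in round $t$. For some $p\ge2$, we have $|\xi^t|_p\le\sigma_p<\infty$ for all $t$.
\end{assumption}

The case $p=2$ is bounded variance. We call the noise \emph{sub-Gaussian} if one can take $\sigma_p=\sigma\sqrt p$ for all $p\ge2$. Burkholder's square function inequality in Hilbert space \cite{Burk}, followed by Minkowski's inequality, shows that martingale differences $\zeta_1,\dots,\zeta_n$ satisfy
\begin{equation}\label{eq:burk}
\Big|\sum_{j=1}^n\zeta_j\Big|_p\le(p-1)\Big(\sum_{j=1}^n|\zeta_j|_p^2\Big)^{1/2},\qquad p\ge2 .
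\end{equation}

\begin{theorem}\label{thm:grad}
Suppose that Assumptions \ref{ass:game} and \ref{ass:noise} hold. Run Algorithm \ref{alg1} with $n_k=\lceil\beta k^2\rceil$ for some $\beta>0$. Then in every round $t\ge1$,
\begin{equation}\label{eq:thmgrad}
|r(z^t)|_p\le526\Big(LR_0+\frac{6p\sigma_p}{\sqrt\beta}\Big)\ell_t^3\,\max\Big\{\frac{12\ell_t}t,\Big(\frac{12\beta\ell_t}t\Big)^{1/3}\Big\}.
\end{equation}
If the noise is sub-Gaussian and $\delta\in(0,1)$, then with probability at least $1-\delta$, for all $t$ simultaneously, $r(z^t)$ is at most $e$ times the right side of \eqref{eq:thmgrad} with $p=2+\ln(t^2/\delta)$. In particular, $r(z^t)=\tO(t^{-1/3})$ almost surely.
\end{theorem}

\begin{proof}
By \eqref{eq:burk}, condition \eqref{eq:err} holds with $\Delta=p\sigma_p/\sqrt\beta$. Let round $t$ belong to iteration $k$. Then $k\le t$ and $S_k\le6\ell_k\le6\ell_t$, so
\[
t\le kS_kn_k\le12\ell_t\max\{k,\beta k^3\}.
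\]
Thus $1/k$ is at most the maximum in \eqref{eq:thmgrad}, and Lemma \ref{lem:res} proves that inequality.

The algorithm does not depend on $p$, so we may choose $p$ separately in each round. By Markov's inequality, the stated bound fails in round $t$ with probability at most $e^{-p}=\delta e^{-2}t^{-2}$. These probabilities sum to less than $\delta$.
\end{proof}

\begin{remark}\label{rem:gap}
With $p=2$ and $\beta=\sigma_2^2/(LR_0)^2$, the bound is $\tO\big(LR_0/t+(LR_0\sigma_2^2/t)^{1/3}\big)$, with no dependence on $d$ or $N$. Without coupled constraints, the factor in \eqref{eq:gapr} is bounded by a constant, so all conclusions also hold for $\Gap(x^t)$. With coupled constraints and sub-Gaussian noise, apply the same Markov argument to the last bound in \eqref{eq:bdd}. The factor then grows at most polylogarithmically, so $\Gap(x^t)\le\tO(t^{-1/3})$ for all $t$ with high probability.
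\end{remark}

\subsection{Complexity Analysis: Mean Square Lower Bound}
A \emph{learning rule} is any measurable way of choosing $x^t\in\X$ from all past feedback and a private random seed. We use a probabilistic zero-chain, a device due to Arjevani et al.\ \cite{Arj} and used for nonexpansive maps by Bravo and Contreras \cite{BC}. In our chain, the probability of discovering a new link is bounded by the squared gap of the current action. The principle that an accurate trajectory collects little information appears in \cite{Fiegel1} for matrix games.

\begin{theorem}\label{thm:ms}
Consider two-player monotone games without coupled constraints, where $\X_1=\X_2=2\BB\subset\R^n$, $F$ is $2$-Lipschitz, and the feedback \eqref{FG} is unbiased with variance at most $1$. Suppose that for every $n$ some learning rule satisfies $\E\Gap(x^t)^2\le\phi(t)^2$ for all $t$ on all such instances, where $\phi\ge0$ does not depend on $n$. Then for every $T\ge1$,
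\begin{equation}\label{eq:ms}
\phi(T)\Big(1+\sum_{t<T}\phi(t)^2\Big)\ge\frac1{24}.
\end{equation}
In particular, $\phi(t)$ is not $o(t^{-1/3})$.
\end{theorem}

\begin{proof}
Put $\Phi=\sum_{t<T}\phi(t)^2$, $K=\lceil8\Phi\rceil+5$ and $a=K^{-1/2}$. Choose $\tau>0$ with $K\tau\le a/2$ and $2T\tau^2\le1$, and take $n\ge K+16TK/\tau^2$. Draw distinct coordinates $\iota_1,\dots,\iota_K$ of $\R^{2n}$ uniformly at random, where $\iota_j$ belongs to player 1 for odd $j$ and to player 2 for even $j$. With $\mathbf e_\iota$ the coordinate vectors, define
\[
H(x)=a\,\mathbf e_{\iota_1}+\sum_{j=1}^{K-1}\big([x]_{\iota_j}-\tau\big)_+\mathbf e_{\iota_{j+1}},\qquad f_i(x)=\tfrac12\|x_i-H_i(x)\|^2 .
\]
The block $H_i$ depends only on the other player's action, so $F(x)=x-H(x)$. The map $H$ is nonexpansive. Hence $F$ is monotone and $2$-Lipschitz.

We first record two properties of this game. The point $x^*=\sum_j(a-(j-1)\tau)\mathbf e_{\iota_j}$ satisfies $F(x^*)=0$ and $\|x^*\|\le1$. Since $x^*+\BB\subseteq\X$, monotonicity gives
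\begin{equation}\label{eq:gapF}
\Gap(x)\ge\langle F(x),x-x^*\rangle+\|F(x)\|\ge\|F(x)\| .
\end{equation}
If $[x]_{\iota_K}\le\tau$, then $-\sum_j[F(x)]_{\iota_j}\ge a-K\tau\ge a/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:unfinished}
[x]_{\iota_K}\le\tau\quad\Longrightarrow\quad\Gap(x)\ge\frac1{2K}.
\end{equation}

Next, we define the feedback. Let $j(x)$ be the largest $j$ with $[x]_{\iota_j}>\tau$, or $0$ if there is none. If $j(x)\in\{0,K\}$, return $F(x)$ and set $\zeta=0$. Otherwise let $j=j(x)$, $g=[x]_{\iota_j}-\tau$ and $\pi=g^2/(1+g^2)$, and draw $\zeta\sim\mathrm{Bernoulli}(\pi)$. Return $x-H(x)$ with the entry $[H(x)]_{\iota_{j+1}}=g$ replaced by $g\zeta/\pi$. This feedback is unbiased and has variance $g^2(1-\pi)/\pi=1$.

In the latter case $[x]_{\iota_{j+1}}\le\tau$, so $\|F(x)\|\ge g-\tau$. By \eqref{eq:gapF}, $\pi\le2\Gap(x)^2+2\tau^2$. Let $\nu_t$ be one plus the number of rounds before $t$ with $\zeta=1$. Then $\E[\nu_T-1]\le2\Phi+1$, and Markov's inequality gives $\PP(\nu_T\ge K)\le1/4$.

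Call round $t$ \emph{lucky} if $[x^t]_{\iota_j}>\tau$ for some $j>\nu_t$. Consider a modified interaction in which the entries $[x^t]_{\iota_j}$ with $j>\nu_t$ are treated as zero when $H(x^t)$ and $j(x^t)$ are computed. The two interactions agree up to the choice of the action in the first lucky round. In the modified one, the history up to the choice of $x^t$ uses only the indices $\iota_j$ with $j\le\nu_t$. Each other index is therefore conditionally uniform on at least $n-K$ coordinates. A player's action has at most $4/\tau^2$ entries above $\tau$. So a lucky round occurs by time $T$ with probability at most $4TK/(\tau^2(n-K))\le1/4$.

With probability at least $1/2$, no round up to $T$ is lucky and $\nu_T<K$. Then \eqref{eq:unfinished} applies to $x^T$. Hence $\phi(T)^2\ge1/(8K^2)$, and $K\le8(1+\Phi)$ gives \eqref{eq:ms}. If $\phi(t)=o(t^{-1/3})$, the left side of \eqref{eq:ms} would tend to zero.
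\end{proof}

\begin{remark}
By Remark \ref{rem:gap} and Theorem \ref{thm:ms}, the optimal dimension-free last-iterate rate for $\E\Gap(x^t)^2$ is $t^{-2/3}$ up to logarithmic factors. The rate $\tO(T^{-1})$ that \cite{CL} attains for the squared error of a final output cannot hold along the whole trajectory.
\end{remark}

\section{Monotone Games with Coupled Linear Constraints under Noisy Payoff Feedback}\label{sec3}
We now turn to \eqref{FP}. The players must perturb their actions to estimate gradients, and we judge the perturbed actions.

\begin{assumption}\label{ass:zo}
There are $M,\varrho>0$ and points $o_i$ such that $|f_i|\le M$ on $\X$ and $o_i+\varrho\BB\subseteq\X_i$ for all $i$. Player $i$ knows $o_i$ and $\varrho$.
\end{assumption}

The coordinate differences of \cite{ZXD} would require the players to take turns. We use the one-point estimator of Flaxman et al.\ \cite{FKM} instead, as is usual in games \cite{BLM}. Let $w_{k,s}=(x,\lambda)$ and $\theta_k=1/k$. In round $t$, each player independently draws $u_i^t$ uniformly from the unit sphere of $\R^{d_i}$ and sets
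\begin{align}
x_i^t&=(1-\theta_k)x_i+\theta_k(o_i+\varrho u_i^t)\in\X_i,\label{eq:play}\\
\widehat F_i^t&=\frac{d_i}{\varrho\theta_k}\big(f_i(x^t)+\xi_i^t\big)u_i^t .\label{eq:est}
\end{align}
The resulting method is Algorithm \ref{alg2}.

\begin{algorithm}[ht]
\caption{A zeroth-order regularized multiscale momentum primal-dual algorithm (ZO-RMM-PD)}\label{alg2}
\begin{algorithmic}
\STATE Run Algorithm \ref{alg1} with $n_k=k^4$, replacing Steps 3(a) and 3(b) at $w_{k,s}=(x,\lambda)$ by:
\STATE \quad\textbf{(a)} In each of the next $n_k$ rounds, play $x^t$ from \eqref{eq:play} and post $\lambda^t=\lambda$.
\STATE \quad\textbf{(b)} Let $g_{k,s}$ be the average of $\widehat G^t=(\widehat F^t+A^\top\lambda,\ c-Ax^t+\xi_0^t)$ over these rounds.
\end{algorithmic}
\end{algorithm}

\subsection{Complexity Analysis: Upper Bound}
Since \eqref{eq:err} allows biased estimates, we only need to bound the error of $g_{k,s}$.

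\begin{lemma}\label{lem:zo}
Under Assumptions \ref{ass:game}, \ref{ass:noise} and \ref{ass:zo}, Algorithm \ref{alg2} satisfies \eqref{eq:err} with
\[
\Delta=\Delta_p:=\sqrt{N+1}\,LD+pV_p,\qquad V_p:=\frac{2d}\varrho(M+\sigma_p)+\sigma_p .
\]
\end{lemma}

\begin{proof}
Let $\bar F^t$ be the conditional mean of $\widehat F^t$ given the rounds before $t$. We split the error as $\widehat G^t-G(w_{k,s})=\zeta^t+b^t$, where
\[
\zeta^t=(\widehat F^t-\bar F^t,\ \xi_0^t),\qquad b^t=(\bar F^t-F(x),\ A(x-x^t)).
\]
By the divergence theorem \cite{FKM}, $\bar F_i^t$ is the conditional mean of $F_i(\tilde x)$, where $\tilde x$ is obtained from \eqref{eq:play} by drawing $u_i^t$ from the unit ball instead of the sphere. Both $\tilde x$ and $x^t$ have the form $(1-\theta_k)x+\theta_kx'$ with $x'\in\X$. So each of the $N+1$ blocks of $b^t$ has norm at most $LD/k$.

The $\zeta^t$ are martingale differences. By \eqref{eq:est}, $\|\widehat F^t\|\le(kd/\varrho)(M+\|\xi^t\|)$, and hence $|\zeta^t|_p\le kV_p$. By \eqref{eq:burk}, their average over $k^4$ rounds has $|\cdot|_p$-norm at most $pV_p/k$.
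\end{proof}

\begin{theorem}\label{thm:zo}
Suppose that Assumptions \ref{ass:game}, \ref{ass:noise} and \ref{ass:zo} hold. In every round $t\ge1$, the pair $z^t=(x^t,\lambda^t)$ played by Algorithm \ref{alg2} satisfies
\begin{equation}\label{eq:thmzo}
|r(z^t)|_p\le526\,(LR_0+7\Delta_p)\,\ell_t^3\Big(\frac{6\ell_t}t\Big)^{1/5}.
\end{equation}
If the noise is sub-Gaussian and $\delta\in(0,1)$, then with probability at least $1-\delta$, for all $t$ simultaneously, $r(z^t)$ is at most $e$ times the right side of \eqref{eq:thmzo} with $p=2+\ln(t^2/\delta)$. In particular, $r(z^t)$, $\Gap(x^t)$ and the constraint violation are almost surely at most $\tO(t^{-1/5})$.
\end{theorem}

\begin{proof}
Let round $t$ be spent at $w_{k,s}$. Then $\|z^t-w_{k,s}\|\le D/k$, so Lemma \ref{lem:r} gives $r(z^t)\le r(w_{k,s})+5\Delta_p/k$. Also $k\le t\le kS_kn_k\le6\ell_tk^5$. Lemmas \ref{lem:res} and \ref{lem:zo} now give \eqref{eq:thmzo}. The other claims follow from Markov's inequality, exactly as in Theorem \ref{thm:grad} and Remark \ref{rem:gap}.
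\end{proof}

\subsection{Complexity Analysis: Almost Sure Lower Bounds}
We treat both feedback models together. Let there be one player, no coupled constraints, and $\X=\BB\subset\R^d$ with $d\ge2$. The noise is independent across rounds, with law $\mathcal N(0,I/d)$ under \eqref{FG} and $\mathcal N(0,1)$ under \eqref{FP}. Set
\[
q=3\ \text{ under \eqref{FG}},\qquad q=5\ \text{ under \eqref{FP}}.
\]
Fix a learning rule and an exponent
\begin{equation}\label{eq:alpha}
\alpha>\frac1q\cdot\frac{d+1}{d-1}.
\end{equation}
For a cost $f$, we write $\PP_f$ for the law of the interaction and $\Gap_f$ for the gap.

Let $\mathscr F$ be the set of convex functions on $\R^d$ that have a $1$-Lipschitz gradient and a global minimizer in $\X$. We give it the topology of locally uniform convergence of values and gradients. It is closed in $C^1(\R^d)$, hence completely metrizable. For $n\ge1$, define
\[
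\mathscr U_n=\Big\{f\in\mathscr F:\ \PP_f\big(\Gap_f(x^t)>t^{-\alpha}\text{ for some }t\ge n\big)>1-\tfrac1n\Big\}.
\]
We will show that every $\mathscr U_n$ is open and dense.

We use two standard facts. Stop the interaction at a bounded stopping time $\tau$, after $x^\tau$ is chosen and before its feedback arrives. By the chain rule, the Kullback--Leibler divergence between the stopped laws for $f$ and $f'$ is
\begin{equation}\label{eq:kl}
\mathrm{KL}=\E_f\sum_{t<\tau}\mathrm{kl}(x^t),\qquad
\mathrm{kl}(x)=\begin{cases}\frac d2\|\nabla f(x)-\nabla f'(x)\|^2&\text{under \eqref{FG}},\\[2pt] \frac12|f(x)-f'(x)|^2&\text{under \eqref{FP}}.\end{cases}
\end{equation}
By Pinsker's inequality, their total variation distance is at most $\sqrt{\mathrm{KL}}$.

\begin{lemma}\label{lem:open}
Each $\mathscr U_n$ is open in $\mathscr F$.
\end{lemma}

\begin{proof}
Let $f\in\mathscr U_n$. There are $T<\infty$ and $\eta>0$ such that, with $\PP_f$-probability greater than $1-1/n$, some $t\in[n,T]$ has $\Gap_f(x^t)>t^{-\alpha}+\eta$. As $f'\to f$, the functions $\Gap_{f'}$ converge to $\Gap_f$ uniformly on $\X$. By \eqref{eq:kl}, the laws of the first $T$ actions converge in total variation. So all $f'$ near $f$ lie in $\mathscr U_n$.
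\end{proof}

To prove density, we make a given cost flat on a small ball and cut a cap off that ball. A tiny slope then forces the player to locate the cut, while a small gap forbids overshooting it by much.

Let $f\in\mathscr F$ have the minimizer $x^*\in\X$, and let $\kappa\in(0,1/2)$. Put
\[
h(x)=(1-\kappa)\min_{\|v\|\le3\kappa}f(x+v),\qquad B=(1-2\kappa)x^*+\kappa\BB .
\]
The inner minimum is convex, and its conjugate $f^*+3\kappa\|\cdot\|$ is $1$-strongly convex. So $\nabla h$ is $(1-\kappa)$-Lipschitz. Every point of $B$ is within $3\kappa$ of $x^*$ and therefore minimizes $h$. Also $B+\kappa\BB\subseteq\X$. We now move the origin to the center of $B$, so that $B=\kappa\BB$ and $\|x\|\le2$ on $\X$.

For a nonempty closed convex set $C\subseteq B$ and a vector $w$ with $\|w\|\le\kappa^2/2$, define
\begin{equation}\label{eq:family}
f_{C,w}(x)=h(x)+\frac\kappa2\dist(x,C)^2-\langle w,x\rangle .
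\end{equation}
This function is convex with a $1$-Lipschitz gradient. If $x\notin\X$, then $\dist(x,C)\ge\kappa$, and so $f_{C,w}(x)\ge f_{C,w}(\Proj_Cx)$. Hence $f_{C,w}\in\mathscr F$. As $\kappa\to0$, these functions converge to $f$ locally uniformly, and uniformly in $C$ and $w$. Their gradients converge too, since they share a Lipschitz constant.

\begin{lemma}\label{lem:geo}
Let $\|u\|=1$, $\vartheta\in[\kappa/2,\kappa]$, $0<\epsilon\le\kappa^2/2$ and $C=\{x\in B:\langle u,x\rangle\le\vartheta\}$. For the cost $f_{C,\epsilon u}$ and all $x\in\X$,
\begin{equation}\label{eq:geo1}
\Gap(x)\ge\frac{\kappa^2}2\dist(x,C)-2\epsilon,\qquad \Gap(x)\ge\epsilon\big(\vartheta-\langle u,x\rangle\big).
\end{equation}
If $\dist(x,C)\le\psi$, then the pair $f_{B,\epsilon u}$, $f_{C,\epsilon u}$ satisfies
\begin{equation}\label{eq:geo2}
\mathrm{kl}(x)\le d\,\psi^{q-1}\,\mathbf 1\{0<\langle u,\Proj_Bx\rangle-\vartheta\le\psi\}.
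\end{equation}
\end{lemma}

\begin{proof}
Let $v=x-\Proj_Cx$. Since $C\supseteq\frac\kappa2\BB$, we have
\[
\langle v,x\rangle\ge\langle v,\Proj_Cx\rangle=\max_{x'\in C}\langle v,x'\rangle\ge\tfrac\kappa2\|v\| .
\]
Also $\langle\nabla h(x),x\rangle\ge0$, because the origin minimizes $h$. The first bound now follows from $\Gap(x)\ge\langle\nabla h(x)+\kappa v-\epsilon u,x\rangle$. The second follows from $\Gap(x)\ge f_{C,\epsilon u}(x)-f_{C,\epsilon u}(\vartheta u)$ and $\vartheta u\in C$.

If $\langle u,\Proj_Bx\rangle\le\vartheta$, then $\Proj_Bx=\Proj_Cx$, so $\mathrm{kl}(x)=0$. Otherwise, since $x$ is a multiple of $\Proj_Bx$ by a factor of at least one,
\[
0<\langle u,\Proj_Bx\rangle-\vartheta\le\langle u,x\rangle-\vartheta\le\dist(x,C)\le\psi .
\]
As $\dist(x,B)\le\dist(x,C)$, the two gradients differ by at most $2\kappa\psi\le\psi$, and the two values by at most $\psi^2$. This gives \eqref{eq:geo2}.
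\end{proof}

\begin{lemma}\label{lem:dense}
Each $\mathscr U_n$ is dense in $\mathscr F$.
\end{lemma}

\begin{proof}
It suffices to show that, for fixed $f$ and $\kappa$, some function of the form \eqref{eq:family} lies in $\mathscr U_n$. By \eqref{eq:alpha}, we can choose
\[
\frac2{d-1}<\mu<q\alpha-1,\qquad \frac1q<\alpha'<\alpha .
\]
Take integers $T>t_0\ge n$, and put $s=t_0^{-\mu}$ and $\epsilon=T^{-\alpha'}$. We take them large enough that $s\le1/2$ and $\epsilon\le\kappa^2/2$. Draw $u$ uniformly from the unit sphere and, independently, $\vartheta$ uniformly from $[\kappa(1-s),\kappa]$. Let $C$ be as in Lemma \ref{lem:geo}. Denote by $\PP_{u,\vartheta}$, $\PP_u$ and $\PP_0$ the laws for $f_{C,\epsilon u}$, $f_{B,\epsilon u}$ and $f_{B,0}$, respectively.

Let $\mathcal E$ be the event that $\Gap_{f_{C,\epsilon u}}(x^t)\le t^{-\alpha}$ for all $t\ge n$. We will make the average of $\PP_{u,\vartheta}(\mathcal E)$ smaller than $1/n$. By \eqref{eq:geo1} and $\langle u,x\rangle-\vartheta\le\dist(x,C)$, on $\mathcal E$ we have
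\begin{equation}\label{eq:onE}
\dist(x^t,C)\le\psi_t:=\frac{2(t^{-\alpha}+2\epsilon)}{\kappa^2}\quad(t\ge n),\qquad |\langle u,x^T\rangle-\vartheta|\le\eta_T:=\psi_T+T^{\alpha'-\alpha}.
\end{equation}
Call round $t$ \emph{irregular} if
\[
t\le t_0\ \text{ and }\ \langle u,\Proj_Bx^t\rangle>\kappa(1-s),\qquad\text{or}\qquad t>t_0\ \text{ and }\ \dist(x^t,C)>\psi_t .
\]
Let $\tau$ be the minimum of $T$ and the first irregular round. By \eqref{eq:onE}, $\mathcal E\subseteq\mathcal E_1\cup\mathcal E_2$, where
\[
\mathcal E_1=\{\tau\le t_0\},\qquad \mathcal E_2=\{\tau=T,\ |\langle u,x^T\rangle-\vartheta|\le\eta_T\}.
\]
Both events are determined by the interaction stopped at $\tau$. Let $\mathrm{KL}_{u,\vartheta}$ be the divergence \eqref{eq:kl} between the stopped versions of $\PP_u$ and $\PP_{u,\vartheta}$, with the expectation taken under $\PP_u$. Then
\begin{equation}\label{eq:three}
\PP_{u,\vartheta}(\mathcal E)\le\PP_u(\mathcal E_1)+\PP_u(\mathcal E_2)+\sqrt{\mathrm{KL}_{u,\vartheta}} .
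\end{equation}
We estimate the averages of the three terms. The constants $c_1$ and $c_2$ below do not depend on $t_0$ or $T$.

First, $\mathcal E_1$ depends only on $u$ and the first $t_0$ actions. Between $\PP_0$ and $\PP_u$ we have $\mathrm{kl}(x)\le d\epsilon^2$ on $\X$. Under $\PP_0$ the actions are independent of $u$. A cap of height $s$ has normalized measure at most $c_1s^{(d-1)/2}$ on the unit sphere. Hence
\[
\E_u\,\PP_u(\mathcal E_1)\le c_1t_0s^{(d-1)/2}+\epsilon\sqrt{dt_0}.
\]
Second, $\PP_u$ does not depend on $\vartheta$, whose density is $1/(\kappa s)$. Therefore
\[
\E_\vartheta\,\PP_u(\mathcal E_2)\le\frac{2\eta_T}{\kappa s}.
\]
Third, consider a round $t<\tau$. If $t\le t_0$, then $\langle u,\Proj_Bx^t\rangle\le\vartheta$, so $\mathrm{kl}(x^t)=0$. If $t>t_0$, then \eqref{eq:geo2} applies with $\psi=\psi_t$. After using this bound we drop the restriction $t<\tau$. For fixed $u$ and $x^t$, the indicator in \eqref{eq:geo2} is nonzero only for $\vartheta$ in an interval of length $\psi_t$. By Fubini's theorem,
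\[
\E_\vartheta\,\mathrm{KL}_{u,\vartheta}\le\frac d{\kappa s}\sum_{t_0<t\le T}\psi_t^q\le\frac{c_2}s\big(t_0^{1-q\alpha}+T^{1-q\alpha'}\big).
\]

As $T\to\infty$, the quantities $\epsilon$, $\eta_T$ and $T^{1-q\alpha'}$ tend to zero. By \eqref{eq:three} and Jensen's inequality,
\[
\limsup_{T\to\infty}\E_{u,\vartheta}\,\PP_{u,\vartheta}(\mathcal E)\le c_1t_0^{1-\mu(d-1)/2}+\big(c_2t_0^{\mu+1-q\alpha}\big)^{1/2}.
\]
Both exponents of $t_0$ are negative. We choose $t_0$ and then $T$ so large that the average is below $1/n$. Then $f_{C,\epsilon u}\in\mathscr U_n$ for some $(u,\vartheta)$.
\end{proof}

\begin{theorem}\label{thm:as}
Let $d\ge2$ and $\X=\BB\subset\R^d$, with the Gaussian noise specified above. Suppose that
\[
\alpha>\frac{d+1}{3(d-1)}\ \text{ under \eqref{FG}},\qquad\text{or}\qquad \alpha>\frac{d+1}{5(d-1)}\ \text{ under \eqref{FP}}.
\]
For every learning rule there is a convex cost $f$ with a $1$-Lipschitz gradient such that, almost surely, $\Gap(x^t)>t^{-\alpha}$ for infinitely many $t$. Such costs form a residual subset of $\mathscr F$.
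\end{theorem}

\begin{proof}
By Lemmas \ref{lem:open} and \ref{lem:dense} and Baire's theorem, $\bigcap_n\mathscr U_n$ is residual and nonempty. Let $f$ belong to it. The events $\{\Gap(x^t)>t^{-\alpha}\text{ for some }t\ge n\}$ decrease in $n$ and have probability greater than $1-1/n$. Their intersection therefore has probability one.
\end{proof}

\begin{remark}
Let $\bar\alpha>1/q$, and choose $d$ and $\alpha<\bar\alpha$ satisfying \eqref{eq:alpha}. For the cost in Theorem \ref{thm:as}, $\limsup_t t^{\bar\alpha}\Gap(x^t)=\infty$ almost surely. By \eqref{eq:gapr}, the same is true of the stationarity gap. So the exponents $1/3$ and $1/5$ in Theorems \ref{thm:grad} and \ref{thm:zo} are the largest that hold in all dimensions, either almost surely or with high probability for all $t$. Adding players with constant costs extends this to any $N$.
\end{remark}

\section{Conclusions}\label{sec4}
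We have determined the optimal exponents of almost sure last-iterate convergence in smooth monotone games, with or without coupled linear constraints. They are $1/3$ for noisy gradients and $1/5$ for noisy payoffs. For noisy gradients, $1/3$ is also the optimal dimension-free exponent in root mean square. Both upper bounds come from one regularized primal-dual scheme, whose multiscale momentum tolerates estimation errors nearly as large as the target accuracy.

Our lower bounds do not settle the rate of the first moment of the gap, the mean square rate under payoff feedback, or the exact exponent in a given dimension. They concern $\Gap$ and the stationarity gap, and the players' gains from unilateral deviations may decay faster. The algorithms use a common round counter and a known bound on $L$, and we do not claim regret guarantees against arbitrary opponents.

\begin{thebibliography}{99}
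\bibitem{Abe1} K. Abe, K. Ariu, M. Sakamoto and A. Iwasaki, \emph{Adaptively perturbed mirror descent for learning in games}, ICML, 2024.
\bibitem{Abe2} K. Abe, M. Sakamoto, K. Ariu and A. Iwasaki, \emph{Boosting perturbed gradient ascent for last-iterate convergence in games}, ICLR, 2025.
\bibitem{AZ} Z. Allen-Zhu, \emph{How to make the gradients small stochastically: Even faster convex and nonconvex SGD}, NeurIPS, 2018.
\bibitem{Arj} Y. Arjevani, Y. Carmon, J. C. Duchi, D. J. Foster, N. Srebro and B. Woodworth, \emph{Lower bounds for non-convex stochastic optimization}, Math. Program. 199 (2023), 165--214.
\bibitem{Ba} W. Ba, T. Lin, J. Zhang and Z. Zhou, \emph{Doubly optimal no-regret online learning in strongly monotone games with bandit feedback}, Oper. Res., 2025.
\bibitem{BC} M. Bravo and J. P. Contreras, \emph{Stochastic Halpern iteration in normed spaces and applications to reinforcement learning}, preprint, 2024.
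\bibitem{BLM} M. Bravo, D. Leslie and P. Mertikopoulos, \emph{Bandit learning in concave $N$-person games}, NeurIPS, 2018.
\bibitem{Burk} D. L. Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque 157--158 (1988), 75--94.
\bibitem{CLWZ} Y. Cai, H. Luo, C.-Y. Wei and W. Zheng, \emph{Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback}, NeurIPS, 2023.
\bibitem{COZ} Y. Cai, A. Oikonomou and W. Zheng, \emph{Finite-time last-iterate convergence for learning in multi-player games}, NeurIPS, 2022.
\bibitem{CZ} Y. Cai and W. Zheng, \emph{Doubly optimal no-regret learning in monotone games}, ICML, 2023.
\bibitem{CTB} S. Chandak, R. Tamizholi and N. Bambos, \emph{Last-iterate guarantees for learning in co-coercive games}, arXiv:2604.19065, 2026.
\bibitem{CL} L. Chen and L. Luo, \emph{Near-optimal algorithms for making the gradient small in stochastic minimax optimization}, J. Mach. Learn. Res. 25 (2024).
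\bibitem{DWY} J. Dong, B. Wang and Y. Yu, \emph{Uncoupled and convergent learning in monotone games under bandit feedback}, preprint, 2024.
\bibitem{FP} F. Facchinei and J.-S. Pang, \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}, Springer, 2003.
\bibitem{Fiegel1} C. Fiegel, P. M\'enard, T. Kozuno, M. Valko and V. Perchet, \emph{The harder path: Last iterate convergence for uncoupled learning in zero-sum games with bandit feedback}, ICML, 2025; arXiv:2604.16087.
\bibitem{Fiegel2} C. Fiegel, P. M\'enard, T. Kozuno, M. Valko and V. Perchet, \emph{Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier}, arXiv:2604.15242, 2026.
\bibitem{FKM} A. D. Flaxman, A. T. Kalai and H. B. McMahan, \emph{Online convex optimization in the bandit setting: Gradient descent without a gradient}, SODA, 2005.
\bibitem{Halpern} B. Halpern, \emph{Fixed points of nonexpanding maps}, Bull. Amer. Math. Soc. 73 (1967), 957--961.
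\bibitem{Ito} S. Ito, T. Tsuchiya, K. Ariu and K. Abe, \emph{Last-iterate convergence of regularized gradient methods for stochastic monotone variational inequalities}, 2026.
\bibitem{KNS} J. Koshal, A. Nedi\'c and U. V. Shanbhag, \emph{Regularized iterative stochastic approximation methods for stochastic variational inequality problems}, IEEE Trans. Automat. Control 58 (2013), 594--609.
\bibitem{Maiti} A. Maiti, C. J. Zhang, K. Jamieson, J. H. Morgenstern, I. Panageas and L. J. Ratliff, \emph{Efficient uncoupled learning dynamics with $\tilde O(T^{-1/4})$ last-iterate convergence in bilinear saddle-point problems over convex sets under bandit feedback}, arXiv:2602.21436, 2026.
\bibitem{Mann} W. R. Mann, \emph{Mean value methods in iteration}, Proc. Amer. Math. Soc. 4 (1953), 506--510.
\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Rosen} J. B. Rosen, \emph{Existence and uniqueness of equilibrium points for concave $N$-person games}, Econometrica 33 (1965), 520--534.
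\bibitem{TK1} T. Tatarenko and M. Kamgarpour, \emph{Learning Nash equilibria in monotone games}, IEEE Conference on Decision and Control, 2019.
\bibitem{TK2} T. Tatarenko and M. Kamgarpour, \emph{Convergence rate of generalized Nash equilibrium learning in strongly monotone games with linear constraints}, arXiv:2507.12112, 2025.
\bibitem{ZXD} H. Zhang, Z. Xu and Y.-H. Dai, \emph{Zeroth-order primal-dual alternating projection gradient algorithms for nonconvex minimax problems with coupled linear constraints}, arXiv:2402.03352, 2024.
\end{thebibliography}

\end{document}
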